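\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\TW}{\mathbf{T}_{\mathcal{W}}}
\newcommand{\CT}{\mathsf{C}}
\newcommand{\Ent}{\operatorname{H}}

\begin{document}
\title{The discrete Talagrand inequality does not tensorize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbar and Maas introduced a version of Talagrand's quadratic transportation inequality for finite reversible Markov chains. We prove that, unlike its Euclidean model, it does not tensorize. The failure is as large as possible: the constant of an $n$-fold product is at most $n$ times that of one factor, and this bound is attained up to a universal factor. We also show, by a large deviations argument, that the inequality holds on all powers of a chain with a common constant exactly when the chain has dimension free Gaussian concentration. For Markov chains, this concentration property is therefore strictly stronger than the transportation inequality.
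\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a positive probability measure on a finite set $\X$. Let $c(x,y)=c(y,x)\geq0$ be conductances which make $\X$ a connected graph. They define a reversible Markov chain with jump rates $Q(x,y)=c(x,y)/\mu(x)$. Write $\theta(a,b)=\int_0^1a^sb^{1-s}\,ds$ for the logarithmic mean. The \emph{mobility} of an edge under a nonnegative measure $\nu=\rho\mu$ is
\[
\widehat\nu(x,y)=c(x,y)\,\theta\big(\rho(x),\rho(y)\big)=\theta\big(Q(x,y)\nu(x),\,Q(y,x)\nu(y)\big).
\]
The discrete transportation distance between two measures of equal mass is given by
\begin{equation}\label{defW}
\W(\nu_0,\nu_1)^2=\inf\int_0^1\sum_{\{x,y\}}\frac{J_t(x,y)^2}{\widehat\nu_t(x,y)}\,dt .
\end{equation}
The infimum runs over curves $(\nu_t)$ from $\nu_0$ to $\nu_1$ and antisymmetric $J_t$ such that $\dot\nu_t(x)+\sum_yJ_t(x,y)=0$, with the convention $0/0=0$. The chain satisfies the \emph{discrete Talagrand inequality} $\TW(C)$ if
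\begin{equation}\label{TW}
\W(\nu,\mu)^2\leq C\,\Ent(\nu\,|\,\mu)\qquad\text{for every probability measure }\nu,
\end{equation}
where $\Ent$ is the relative entropy. We denote the best constant by $\CT(Q)$.

The model for \eqref{TW} is Talagrand's inequality $\mathbf T_2$ \cite{Tal}, in which $\W$ is the quadratic Wasserstein distance. Its usefulness comes from tensorization: it passes from $\mu$ to every power $\mu^n$ with the same constant, and then gives Gaussian concentration by Marton's argument \cite{Mar}. It follows from the logarithmic Sobolev inequality \cite{OV}, and it is equivalent to dimension free Gaussian concentration \cite{Goz}. On a finite metric space, however, only point masses satisfy $\mathbf T_2$.

The distance \eqref{defW} was introduced by Maas \cite{Maas}, Mielke \cite{Mie} and Chow, Huang, Li and Zhou \cite{CHLZ}, to make the heat flow of the chain the gradient flow of the entropy. With it, Erbar and Maas \cite[Section 7]{EM} recovered the classical implications
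\[
\text{positive Ricci curvature}\ \Rightarrow\ \text{modified log-Sobolev}\ \Rightarrow\ \TW\ \Rightarrow\ \text{Poincar\'e}.
\]
Connections with other discrete transportation inequalities are studied in \cite{FS}, and noncommutative versions in \cite{CM,RD}. The curvature bound, the modified logarithmic Sobolev inequality and the Poincar\'e inequality all tensorize \cite{EM,BT}. Does $\TW$ tensorize as well, at least up to a universal constant? To our knowledge this has remained open.

We answer the question in the negative. Let $Q_n$ be the product chain on $\X^n$, in which the coordinates jump independently with rates $Q$. Its reversible measure is $\mu^n$.

\begin{thm}\label{main}
There is a universal constant $C_0$ for which the following hold.
\begin{enumerate}
\item For every chain and every $n$, $\CT(Q_n)\leq n\,\CT(Q)$.
\item For every $n\geq4$, there is a finite irreducible reversible chain such that
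\[
\CT(Q)\leq C_0\qquad\text{and}\qquad\CT(Q_n)\geq10^{-7}\,n .
\]
\end{enumerate}
\end{thm}

The first statement is easy: it comes from moving the coordinates one after the other. The second says that in general nothing better can be done. Multiplying all rates by a constant does not change the ratio $\CT(Q_n)/\CT(Q)$, so the normalization of the rates plays no role.

The theorem has a consequence for concentration. For a function $f$ on the state space of a chain, put
\[
\En_\nu(f)=\sum_{\{x,y\}}\widehat\nu(x,y)\big(f(x)-f(y)\big)^2,\qquad\|f\|^2=\sup_\nu\En_\nu(f),
\]
with the supremum over probability measures. This is the Lipschitz seminorm naturally associated with $\W$.

\begin{thm}\label{conc}
For a finite irreducible reversible chain and $C>0$, the following are equivalent.
\begin{enumerate}
\item There is $b>0$ such that, for all $n$, all $f:\X^n\to\mathbb R$ with $\|f\|\leq1$ and all $t>0$,
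\[
\mu^n\big(f\geq\mu^n(f)+t\big)\leq b\,e^{-t^2/C}.
\]
\item Every product chain $Q_n$ satisfies $\TW(C)$.
\end{enumerate}
\end{thm}

Thus dimension free concentration implies $\TW$ with the same constant, as in the continuous case. By Theorem \ref{main}, the converse fails, whatever loss in the constant is allowed.

The paper has four more sections. Section 2 collects three properties of $\W$ and proves Theorem \ref{main}(1). Section 3 proves Theorem \ref{conc}. Section 4, which does not depend on Section 3, contains the counterexample. Section 5 gathers some remarks, and an elementary lemma on the discrete cube is proved in the appendix.

\section{Some preliminaries on the discrete transportation distance}

We refer to \cite{Maas} and \cite[Section 2]{EM} for the fact that $\W$ is a distance, and for the equivalence of \eqref{defW} with the definition by potentials. The function $\theta$ is symmetric, nondecreasing, concave and $1$-homogeneous, and $\min(a,b)\leq\theta(a,b)\leq(a+b)/2$. Since $a^sb^{1-s}\leq e^{-u(1-s)}(a+e^ub)$, we also have
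\begin{equation}\label{split}
\theta(a,b)\leq\frac{a+e^ub}{u}\qquad(u>0).
\end{equation}

\begin{prop}\label{basic}
All measures below are nonnegative, and those being compared have equal mass.
\begin{enumerate}
\item For $a_j\geq0$, $\ \W\big(\sum_ja_j\alpha_j,\sum_ja_j\beta_j\big)^2\leq\sum_ja_j\W(\alpha_j,\beta_j)^2$.
\item For probability measures, $\alpha(f)-\beta(f)\leq\|f\|\,\W(\alpha,\beta)$.
\item If $J$ is antisymmetric and $\sum_yJ(x,y)=\alpha(x)-\beta(x)$ for all $x$, then
\[
\W(\alpha,\beta)^2\leq10\sum_{\{x,y\}}\frac{J(x,y)^2}{\widehat{\alpha+\beta}\,(x,y)} .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The integrand in \eqref{defW} is convex and $1$-homogeneous in $(\nu,J)$, so (1) follows by adding curves. For (2), differentiate $\nu_t(f)$ along a curve and use the Cauchy--Schwarz inequality. For (3), put $s=\sin^2(\pi t/2)$, $\nu_t=(1-s)\alpha+s\beta$ and $J_t=\dot sJ$. Then $\nu_t\geq s(1-s)(\alpha+\beta)$ and $\dot s^2=\pi^2s(1-s)$, and $\pi^2<10$.
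\end{proof}

Statement (3) is a discrete form of the usual comparison of the Wasserstein distance with a negative Sobolev norm; see \cite{Pey}.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\nu$ be a probability measure on $\X^n$, and let $\nu^{(i)}$ be the product of its marginal on the first $i$ coordinates with $\mu^{n-i}$. The measures $\nu^{(i)}$ and $\nu^{(i-1)}$ differ only in the conditional law of coordinate $i$. Each fibre in that direction is a copy of the original chain. Proposition \ref{basic}(1) therefore gives $\W(\nu^{(i)},\nu^{(i-1)})^2\leq\CT(Q)h_i$, where $h_i$ is the $i$th term in the chain rule $\Ent(\nu\,|\,\mu^n)=\sum_ih_i$. We conclude by the triangle and Cauchy--Schwarz inequalities.
\end{proof}

\section{Dimension free concentration}

For the implication (1)$\Rightarrow$(2) we use the method of \cite{Goz}, which compares concentration for the distance from the empirical measure to $\mu$ with the lower bound in Sanov's theorem. Here the distance must first be regularized.

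\begin{proof}[Proof of Theorem \ref{conc}]
Assume (2), and let $A=\{f\geq\mu^n(f)+t\}$ be nonempty. Proposition \ref{basic}(2), applied to $\mu^n(\cdot\,|A)$ and $\mu^n$, gives $t^2\leq C\log(1/\mu^n(A))$. This is (1) with $b=1$.

Assume (1). This property passes from $Q$ to each $Q_n$, so it suffices to prove $\TW(C)$ for $Q$. Let $G=\W(\cdot,\mu)$. Moving along segments shows that $G$ is locally Lipschitz in the interior of the simplex of probability measures. Suppose $G$ is differentiable at $\nu$, with gradient $\psi$, a function on $\X$ defined up to a constant. Moving with the flux $\widehat\nu(x,y)(\psi(y)-\psi(x))$ gives $\En_\nu(\psi)\leq\En_\nu(\psi)^{1/2}$, so $\En_\nu(\psi)\leq1$.

Fix $\delta\in(0,1)$. By mollification there is a smooth $\widetilde G$ such that, on the compact set $\{\nu\geq\delta\mu\}$,
\[
|\widetilde G-G|\leq\delta,\qquad\En_\nu\big(\nabla\widetilde G(\nu)\big)\leq1+\delta .
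\]
Put $\nu^\delta=(1-\delta)\nu+\delta\mu$ and $F(\nu)=\widetilde G(\nu^\delta)$. For $z\in\X^n$, let $L_n^z$ be its empirical measure, and put $f_n(z)=\sqrt n\,F(L_n^z)$. We claim that $\|f_n\|^2\leq1+2\delta$ for large $n$.

For an edge $\{x,y\}$, define
\[
\alpha_{xy}(\nu)=\partial_1\theta\big(Q(x,y)\nu^\delta(x),\,Q(y,x)\nu^\delta(y)\big).
\]
This is a positive continuous function on the closed simplex. By concavity and homogeneity, $\theta(a,a')\leq\alpha_{xy}(\nu)a+\alpha_{yx}(\nu)a'$ for all $a,a'\geq0$, with equality at the point where the derivative was taken. Apply this bound on each edge of $\X^n$ that changes a coordinate from $x$ to $y$, taking for $\nu$ the empirical measure of one endpoint. The two endpoints have empirical measures within $O(1/n)$ of each other. Write $\psi_z=\nabla\widetilde G((L_n^z)^\delta)$. Uniformly over probability measures $\sigma$ on $\X^n$, we obtain
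\[
\En_\sigma(f_n)\leq(1-\delta)^2\sum_z\sigma(z)\sum_{x,y}L_n^z(x)Q(x,y)\alpha_{xy}(L_n^z)\big(\psi_z(x)-\psi_z(y)\big)^2+o(1).
\]
Since $(1-\delta)L_n^z\leq(L_n^z)^\delta$, the equality case above bounds the right side by $\max_z\En_{(L_n^z)^\delta}(\psi_z)+o(1)$. The claim follows.

Let $\nu$ be a probability measure and $0<u<F(\nu)-F(\mu)$. The mean of $F(L_n^z)$ under $\mu^n$ tends to $F(\mu)$. Hence (1) gives
\[
\limsup_n\frac1n\log\mu^n\big(F(L_n^z)>F(\mu)+u\big)\leq-\frac{u^2}{C(1+2\delta)} .
\]
By Sanov's theorem \cite[Theorem 2.1.10]{DZ}, the corresponding lower limit is at least $-\Ent(\nu\,|\,\mu)$. Therefore
\[
\big(F(\nu)-F(\mu)\big)_+^2\leq C(1+2\delta)\Ent(\nu\,|\,\mu).
\]
Finally, $|F(\mu)|\leq\delta$, and $\W(\nu,\nu^\delta)^2\leq\delta\,\W(\nu,\mu)^2$ by Proposition \ref{basic}(1). Letting $\delta\to0$ gives \eqref{TW}.
\end{proof}

\section{The counterexample}

The idea is as follows. A state of the chain carries a long binary label. For each suitable set $S$ of labels, we add a \emph{route} of negligible stationary mass. It transports the uniform measure on $S$ at a cost comparable to its entropy, but it is expensive for measures that are far from uniform on $S$. There will be enough routes to give $\TW$ on one factor.

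In the product we start from weakly correlated labels. The set $S$ that suits one coordinate then depends on the other labels, and reveals them for as long as that coordinate is on its route. The coordinates are thus forced to travel one at a time.

\subsection{Regular subsets of the cube}

Let $\Omega=\{-1,1\}^B$. A \emph{cell} is a subset of $\Omega$ obtained by leaving the first $h$ coordinates free and fixing the others, where $0\leq h\leq B$. The cells form a binary tree. Write $m(S)\in[-1,1]^B$ for the mean of a nonempty $S\subset\Omega$. We call $S$ \emph{regular} if
\[
|m(S')-m(S)|^2\leq4\Big(1+\log\frac{|S|}{|S'|}\Big)\qquad\text{for all nonempty }S'\subset S,
\]
where $|\cdot|$ denotes both the Euclidean norm and cardinality.

\begin{lem}\label{cube}
Let $S$ be a nonempty subset of a cell $D$.
\begin{enumerate}
\item $|m(S)-m(D)|^2\leq2\log(|D|/|S|)$. In particular, cells are regular.
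\item There is a partition of $S$ into regular sets $S_a$ such that
\[
\sum_a|S_a|\log\frac{|D|}{|S_a|}\leq2|S|\log\frac{|D|}{|S|}.
\]
\item If $S$ is regular and $|v|\leq1$, then $\frac1{|S|}\sum_{x\in S}\exp\big(\langle x-m(S),v\rangle^2/8\big)\leq7$.
\end{enumerate}
\end{lem}

The first statement is the classical level one inequality (see \cite{IMR}). The second is a simple decomposition into concentrated pieces at a controlled entropy cost, in the spirit of \cite{Aus,Eld}. Proofs are in the appendix.

\subsection{The chain}

Fix $n\geq4$ and put, in this order,
\begin{gather*}
\Lambda=n4^n,\qquad K=n^2\Lambda^2,\qquad r=56n^3K^2\Lambda^2,\qquad g=e^r,\qquad T=\lceil g\rceil,\\
R=nKT^2,\qquad N=(4n^2KT)^2,\qquad B=KN,\qquad\tau=\exp(-12n^4KT^2).
\end{gather*}

\emph{Main states.} Let $\Y=\Omega\times\{0,\ldots,R\}$, and call $x$ the label and $d$ the depth of $(x,d)$. Let $\bar\mu$ be the probability measure on $\Y$ proportional to $2^{-d}$, and set $\mu=(1-\tau)\bar\mu$ on $\Y$.

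\emph{Auxiliary states.} A \emph{route} is a quadruple $(S,D,d,d')$. Here $D$ is a cell, $S\subset D$ is regular, and $0\leq d'\leq d\leq R$, with $d'=d$ unless $D=\Omega$. Its \emph{price} is
\[
k=r+\log\frac{|D|}{|S|}+(d-d')\log2 .
\]
Each route has its own auxiliary states:
\begin{itemize}
\item path states $p_0,\ldots,p_n$, each of mass $\varepsilon$;
\item entrance states $e_x$ for $x\in S$, each of mass $\varepsilon/|S|$;
\item exit states $e'_x$ for $x\in D$, each of mass $\varepsilon/|D|$.
\end{itemize}
The number $\varepsilon$ is the same for all routes, and makes the total auxiliary mass equal to $\tau$. The state space $\X$ consists of the main and auxiliary states.

\emph{Edges.} There are six kinds. If a pair of states occurs in two kinds, the conductances are added.
\begin{itemize}
\item \emph{Leg edges} join $(x,d)$ to $(x,d-1)$, with conductance $g\mu(x,d)$.
\item \emph{Top edges} join $(x,0)$ to $(x',0)$, with conductance $g2^{-B}\mu(x,0)$.
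\item \emph{Link edges} join $e_x$ to $(x,d)$ and $e'_x$ to $(x,d')$, with conductance $1$.
\item \emph{Star edges} join $p_0$ to $e_x$, with conductance $\varepsilon/(r|S|)$, and $p_n$ to $e'_x$, with conductance $\varepsilon/(r|D|)$.
\item \emph{Path edges} join $p_l$ to $p_{l+1}$, with conductance $\varepsilon n^2/k$.
\item \emph{Escape edges} join each auxiliary $z$ to each $y\in\Y$, with conductance $\mu(z)\bar\mu(y)$.
\end{itemize}
This defines a finite irreducible reversible chain. Theorem \ref{main}(2) follows from Propositions \ref{upper} and \ref{lower} below.

\subsection{The inequality on one factor}

\begin{lem}\label{route}
For a route $(S,D,d,d')$ of price $k$, the squared distance $\W^2$ between the uniform probability measures on $S\times\{d\}$ and $D\times\{d'\}$ is at most $500k$.
\end{lem}

\begin{proof}
Pass successively through the uniform probability measures on the entrance states, on $\{p_0\}$, on the path, on $\{p_n\}$ and on the exit states. Apply Proposition \ref{basic}(3) to each of the six steps.

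In the first step, each link edge carries flux $1/|S|$ and has mobility at least $1/|S|$. In the second, each star edge carries flux $1/|S|$ and has mobility $1/(r|S|)$. In the third, each of the $n$ path edges carries flux at most $1$ and has mobility at least $n^2/(k(n+1))$. The squared distances are therefore at most $10$, $10r$ and $20k$. The last three steps are symmetric. As $1\leq r\leq k$, the total distance is at most $22\sqrt k$.
\end{proof}

The next lemma uses a Calder\'on--Zygmund stopping time to spread out an arbitrary set.

\begin{lem}\label{spread}
Let $E\subset\Y$ and let $j\geq1$ be an integer. There is a measure $\sigma$ on $\Y$, of mass $\mu(E)$, such that
\[
\frac{d\sigma}{d\mu}\leq3\cdot2^{-j}+4\mu(E),\qquad\W(\mu|_E,\sigma)^2\leq500\,(r+3j)\,\mu(E).
\]
\end{lem}

\begin{proof}
For each depth $d$, let $E_d\subset\Omega$ be the section of $E$. Consider the maximal cells $D$ such that $|E_d\cap D|\geq2^{-j}|D|$. They are disjoint and cover $E_d$. Put $d'=d$ if $D\neq\Omega$, and $d'=\max(d-j,0)$ if $D=\Omega$.

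Partition $E_d\cap D$ as in Lemma \ref{cube}(2), and send each piece $S_a\times\{d\}$ to $D\times\{d'\}$ along the route $(S_a,D,d,d')$. The mass-weighted average of the prices is at most $r+3j\log2$. The cost bound follows from Lemma \ref{route} and Proposition \ref{basic}(1).

If $D\neq\Omega$, maximality gives $|E_d\cap D|<2^{1-j}|D|$. These cells together produce a density at most $2^{1-j}$. The cases with $D=\Omega$ and $d>j$ produce densities at most $2^{-j}$, at distinct depths. All remaining mass is spread uniformly over depth $0$, which has measure at least $1/4$.
\end{proof}

\begin{prop}\label{upper}
The chain satisfies $\TW(C_0)$, where $C_0$ does not depend on $n$.
\end{prop}

\begin{proof}
Let $\nu=\rho\mu$ be a probability measure. Put $\phi(t)=t\log t-t+1$ and $H=\Ent(\nu\,|\,\mu)=\int\phi(\rho)\,d\mu$.

\emph{Step 1: removing large densities on $\Y$.} On $\Y$, write
\[
\rho=\min(\rho,g)+\int_g^\infty\mathbf 1_{E_t}\,dt,\qquad E_t=\{y\in\Y:\rho(y)>t\}.
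\]
Apply Lemma \ref{spread} to $E_t$ with $j=\lceil2\log_2t\rceil$, and leave the rest of $\nu$ in place. Only finitely many pairs $(E_t,j)$ with $E_t$ nonempty occur. For $t\geq g=e^r$ we have $r+3j\leq13\log t$. The resulting probability measure $\tilde\nu=\tilde\rho\mu$ therefore satisfies
\[
\W(\nu,\tilde\nu)^2\leq6500\int_g^\infty\mu(E_t)\log t\,dt\leq6500\,H .
\]
On auxiliary states, $\tilde\rho=\rho$. On $\Y$ we have $\tilde\rho=\min(\rho,g)+\omega$, where
\[
0\leq\omega\leq\int_g^\infty\big(3t^{-2}+4\mu(E_t)\big)\,dt\leq7,\qquad\int\omega\,d\mu=\int_g^\infty\mu(E_t)\,dt\leq H .
\]
Since $\phi''\geq1/g$ on $(0,g]$, we have $(\min(\rho,g)-1)^2\leq2g\phi(\rho)$. Hence
\begin{equation}\label{chi}
\int_\Y(\tilde\rho-1)^2\,d\mu\leq(4g+14)H .
\end{equation}

\emph{Step 2: a Poincar\'e inequality on $\Y$.} Let $f:\Y\to\mathbb R$, and let $\bar f$ be its average at depth $0$. Young's convolution inequality and $(1-2^{-1/2})^{-2}<12$ give
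\[
\sum_d2^{-d}\big(f(x,d)-f(x,0)\big)^2\leq12\sum_{d\geq1}2^{-d}\big(f(x,d)-f(x,d-1)\big)^2 .
\]
The top edges contribute $g\sum_x\mu(x,0)(f(x,0)-\bar f)^2$ to the Dirichlet form, and $\sum_d\mu(x,d)\leq2\mu(x,0)$. Consequently
\[
\int_\Y(f-\bar f)^2\,d\mu\leq\frac{24}g\sum_{\{y,y'\}\subset\Y}c(y,y')\big(f(y)-f(y')\big)^2 .
\]
By solving the Poisson equation on $\Y$, we deduce the following. For every $h$ with $\int_\Y h\,d\mu=0$, there is an antisymmetric $J$ on $\Y\times\Y$ such that
\begin{equation}\label{flow}
\sum_{y'}J(y,y')=\mu(y)h(y),\qquad\sum_{\{y,y'\}}\frac{J(y,y')^2}{c(y,y')}\leq\frac{24}g\int_\Y h^2\,d\mu .
\end{equation}

\emph{Step 3: from $\tilde\nu$ to $\mu$.} For auxiliary $z$ and $y\in\Y$, put $J(z,y)=\mu(z)(\rho(z)-1)\bar\mu(y)$. On $\Y\times\Y$, take the flow \eqref{flow} with $h=\tilde\rho-\bar\mu(\tilde\rho)$. The total flow has divergence $\tilde\nu-\mu$, and the density of $\tilde\nu+\mu$ is at least $1$. Proposition \ref{basic}(3) and \eqref{chi} give
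\[
\W(\tilde\nu,\mu)^2\leq10\sum_{z\notin\Y}\mu(z)\frac{(\rho(z)-1)^2}{\theta(1+\rho(z),1)}+\frac{240}g(4g+14)H .
\]
Here $\theta(1+t,1)=t/\log(1+t)$. The ratio of $(t-1)^2/\theta(1+t,1)$ to $\phi(t)$ has finite limits at $0$, $1$ and $\infty$, so it is bounded. The right side is thus at most a universal multiple of $H$. The triangle inequality completes the proof.
\end{proof}

\subsection{Failure on the product}

\begin{prop}\label{lower}
The chain satisfies $\CT(Q_n)\geq10^{-7}n$.
\end{prop}

We shall apply Proposition \ref{basic}(2) to a function $\Phi$ which measures the size of the largest family of pairwise correlated labels.

Split the $B$ coordinates of $\Omega$ into $K$ consecutive \emph{blocks} of length $N$. A subscript $b$ denotes restriction to block $b$. A block is \emph{erased} by a route if all its coordinates are free in the cell $D$. In that case $m_b(D)=0$. Apart from at most one block, each block that is not erased is entirely fixed in $D$, and then $m_b(S)=m_b(D)$.

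To each state $z\in\X$ and each block $b$ we attach an \emph{activity} $a_b(z)\in[0,1]$ and a vector $v_b(z)\in[-1,1]^N$. For a main state $(x,d)$, and for every entrance or exit state linked to it, put
\[
a_b=d/R,\qquad v_b=x_b .
\]
For the path state $p_l$ of a route $(S,D,d,d')$, put $s=l/n$ and
\[
(a_b,v_b)=\begin{cases}\big((1-s)d/R,\ m_b(S)\big)&\text{if $b$ is erased},\\[2pt]\big(d/R,\ (1-s)m_b(S)+s\,m_b(D)\big)&\text{otherwise}.\end{cases}
\]

Let $\chi$ be the piecewise linear, $1$-Lipschitz function equal to $1$ on $[2,3]$ and to $0$ outside $(1,4)$. For $z=(z_1,\ldots,z_n)\in\X^n$ and $A\subset\{1,\ldots,n\}$, define
\[
t^b_{ij}=\frac{\langle v_b(z_i),v_b(z_j)\rangle}{T\sqrt N},\qquad w_b(A)=\prod_{i\in A}a_b(z_i)^2\prod_{\{i,j\}\subset A}\chi(t^b_{ij}),
\]
and then
\[
Z_b=2^n+\sum_{|A|>n/2}16^{|A|-n/2}\,w_b(A),\qquad\Phi(z)=\sum_{b=1}^K\log\big(2^{-n}Z_b\big).
\]
We record four properties.

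\smallskip
(a) We have $2^n\leq Z_b\leq2^n(1+4^n)$, so $0\leq\Phi\leq2nK$.

(b) If $a_b(z_i)=0$ or $v_b(z_i)=0$, all terms with $i\in A$ vanish. So $Z_b$ has the same value in these two cases, and does not otherwise depend on $z_i$.

(c) If only $v_b(z_i)$ changes, then $\log Z_b$ changes by at most $\Lambda\max_{j\neq i}|\Delta t^b_{ij}|$. Indeed, $Z_b$ changes by at most $2^n4^nn\max_{j\neq i}|\Delta t^b_{ij}|$, and $Z_b\geq2^n$.

(d) Write $Z_b=V_{ib}+a_b(z_i)^2U_{ib}$, where $V_{ib}$ and $U_{ib}$ do not depend on $a_b(z_i)$. Then
\[
U_{ib}\leq16V_{ib}.
\]
To see this, take $A\ni i$. If $|A|-1>n/2$, its term in $U_{ib}$ is at most $16$ times the term of $A\setminus\{i\}$ in $V_{ib}$. The other terms are at most $16$ each, and there are at most $2^n$ of them. In particular, changing the activity from $a$ to $a'$ changes $\log Z_b$ by at most $|a'^2-a^2|\,U_{ib}/V_{ib}$.

\begin{lem}\label{lip}
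For the product chain, $\|\Phi\|^2\leq10^5\,K/(nT^2)$.
\end{lem}

\begin{proof}
Let $\sigma$ be a probability measure on $\X^n$. An edge that changes coordinate $i$ from $z_i$ to $z_i'$ has mobility $\theta\big(Q(z_i,z_i')\sigma(z),\,Q(z_i',z_i)\sigma(z')\big)$. As $\En_\sigma(\Phi)$ is additive in the conductances, we can treat the six kinds of edges separately. For leg and path edges we use $\theta(a,b)\leq(a+b)/2$. This bounds their contribution by the maximum over $z$ of
\begin{equation}\label{gamma}
\frac12\sum_i\sum_{z_i'}Q(z_i,z_i')\big(\Phi(z')-\Phi(z)\big)^2,
\end{equation}
with the sum restricted to edges of that kind.

\emph{Link and top edges.} The function $\Phi$ is constant along them, by definition for the former and by (b) for the latter.

\emph{Leg edges.} By (d), $\Phi$ changes by at most $32K/R$. The total rate is at most $3g/2$ for each coordinate. Since $g\leq T^2$ and $K\geq1024$, the contribution is at most $ng(32K/R)^2\leq K/(nT^2)$.

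\emph{Escape edges.} Their total rate is $1$ out of an auxiliary state, and $\tau/(1-\tau)$ out of a main state. Use \eqref{split} with $u=\log(1/\tau)$, putting the factor $e^u$ on the main state. By (a), the contribution is at most
\[
n(2nK)^2\,\frac{3}{\log(1/\tau)}=\frac K{nT^2}.
\]

\emph{Star edges.} Fix $i$ and the other coordinates, and consider the entrance star of a route. Let $\sigma_x$ and $\sigma_*$ be the masses of the configurations with $z_i=e_x$ and $z_i=p_0$. Let $\Delta_x$ be the difference of the values of $\Phi$ at these two configurations. The star contributes
\[
\frac1r\sum_{x\in S}\theta\big(\sigma_x,\sigma_*/|S|\big)\,\Delta_x^2 .
\]
The states $e_x$ and $p_0$ have the same activities. By (c),
\[
|\Delta_x|\leq\frac{K\Lambda}T\max_v|\langle x-m(S),v\rangle|,
\]
where $v$ ranges over the vectors $v_b(z_j)/\sqrt N$, $j\neq i$, extended by zero. There are at most $nK$ of them, and they have norm at most $1$. Put $\kappa=8K^2\Lambda^2/T^2$. By Lemma \ref{cube}(3), the average of $e^{\Delta_x^2/\kappa}$ over $S$ is at most $7nK$. Applying \eqref{split} with $u=\Delta_x^2/\kappa$ to the nonzero terms bounds the contribution of the star by
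\[
\frac\kappa r\Big(\sum_x\sigma_x+7nK\sigma_*\Big).
\]
The same bound holds for exit stars. Indeed, $D$ is regular, and by (b) the data of $p_n$ can be replaced by $(d'/R,m_b(D))$ in every block without changing $\Phi$. For a given $i$ the stars are disjoint. All star edges together thus contribute at most $7n^2K\kappa/r=K/(nT^2)$.

\emph{Path edges.} Fix $z$. Let $I$ be the set of $i$ such that $z_i$ is a path state, and let $k_i$ be the price of its route. By Lemma \ref{cube}(1), this route satisfies
\begin{equation}\label{budget}
|m(S)-m(D)|^2\leq2k_i .
\end{equation}
Move $z_i$ one step along its path. There are at most two such steps, and each has rate $n^2/k_i$. Let $\Delta_b$ be the resulting change in $\log Z_b$.

At most one block that is not erased has $\Delta_b\neq0$. For it, (c) and \eqref{budget} give
\begin{equation}\label{partial}
\frac{n^2}{k_i}\Delta_b^2\leq\frac{2\Lambda^2}{T^2}.
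\end{equation}

In an erased block, only the activity $a=a_b(z_i)$ changes, and by at most $1/n$. Put $P_{ib}=a^2U_{ib}/Z_b\in[0,1]$. By (d), we have $Z_b\leq17V_{ib}$ and $n|\Delta_b|\leq(2a+1/n)U_{ib}/V_{ib}$. Therefore
\begin{equation}\label{erased}
n^2\Delta_b^2\leq8\cdot16\cdot17\,P_{ib}+\frac{512}{n^2}\leq2200\big(P_{ib}+n^{-2}\big).
\end{equation}

Let $\mathcal B_i$ be the set of erased blocks with $U_{ib}>0$; the other erased blocks have $\Delta_b=0$. We claim that
\begin{equation}\label{few}
|\mathcal B_i|\leq\frac{16\,k_i}{nT^2}.
\end{equation}
If $b\in\mathcal B_i$, there is $A\ni i$ with $|A|>n/2$ such that $1<t^b_{jl}<4$ for all distinct $j,l\in A$. Put $q=|A|-1\geq n/4$ and $y=\sum_{j\in A\setminus\{i\}}v_b(z_j)$. Then
\[
|y|^2\leq qN+4q^2T\sqrt N\leq2qN,\qquad\langle m_b(S),y\rangle\geq qT\sqrt N .
\]
Hence $|m_b(S)|^2\geq qT^2/2\geq nT^2/8$. Since $m_b(D)=0$ on erased blocks, \eqref{budget} proves the claim.

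Combining \eqref{partial}, \eqref{erased} and the Cauchy--Schwarz inequality, we bound \eqref{gamma} by
\begin{equation}\label{total}
\frac{4n\Lambda^2}{T^2}+4400\sum_{i\in I}\frac{|\mathcal B_i|}{k_i}\sum_{b\in\mathcal B_i}\big(P_{ib}+n^{-2}\big).
\end{equation}
The first term equals $4K/(nT^2)$.

Call $i\in I$ \emph{cheap} if $k_i\leq n^2KT^2$. For the other indices, $|\mathcal B_i|/k_i\leq1/(n^2T^2)$ and the inner sum is at most $2K$. Together they contribute at most $8800K/(nT^2)$.

The cheap indices exclude one another, and this is the heart of the proof. If $i\neq j$ are cheap and $b\in\mathcal B_i\cap\mathcal B_j$, then \eqref{budget} gives
\[
|t^b_{ij}|\leq\frac{2n^2KT^2}{T\sqrt N}=\frac12,\qquad\text{so}\qquad\chi(t^b_{ij})=0 .
\]
Thus no set $A$ with $w_b(A)>0$ contains both $i$ and $j$. Now $P_{ib}$ is the proportion of $Z_b$ that comes from sets containing $i$. So, for each $b$, the sum of $P_{ib}$ over cheap $i$ with $b\in\mathcal B_i$ is at most $1$. By \eqref{few}, the cheap indices contribute at most
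\[
4400\cdot\frac{16}{nT^2}\cdot K\Big(1+\frac1n\Big)\leq88000\,\frac K{nT^2}
\]
to \eqref{total}. Adding all the contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Put $\eta=5T/(2\sqrt N)$. Let $\gamma$ be the probability measure on $\{-1,1\}^n$ with density $1+\eta\sum_{i<j}\xi_i\xi_j$ with respect to the uniform measure. This density is positive, because $\sum_{i<j}\xi_i\xi_j\geq-n/2$. Define $\nu$ on $\X^n$ by placing all $n$ coordinates at depth $R$, and drawing the $B$ columns of the $n\times B$ array of labels independently from $\gamma$.

The relative entropy of $\gamma$ is at most its $\chi^2$ divergence, which is $\eta^2\binom n2$. Depth $R$ has $\mu$-measure at least $2^{-R-2}$. Hence
\begin{equation}\label{entropy}
\Ent(\nu\,|\,\mu^n)\leq B\eta^2\binom n2+n(R+2)\log2\leq5n^2KT^2 .
\end{equation}

Under $\nu$, all activities equal $1$, and each $t^b_{ij}$ has mean $5/2$ and variance at most $T^{-2}$. Fix $b$. By Chebyshev's inequality, all the $t^b_{ij}$ lie in $[2,3]$ with probability at least $1-2n^2/T^2\geq3/4$. In that case the set $A=\{1,\ldots,n\}$ gives $Z_b\geq4^n$. Therefore $\nu(\Phi)\geq\frac34Kn\log2$.

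Under $\mu^n$, we use $\log(1+t)\leq t$ and bound $w_b(A)$ by one of its factors $a_b(z_i)^2$. This gives
\[
\int\log(2^{-n}Z_b)\,d\mu^n\leq4^n\int a_b^2\,d\mu\leq4^n\Big(\frac6{R^2}+\tau\Big)\leq1 .
\]
As $n\geq4$, we obtain $\nu(\Phi)-\mu^n(\Phi)\geq Kn/4$. Proposition \ref{basic}(2), Lemma \ref{lip} and \eqref{entropy} now yield
\[
\W(\nu,\mu^n)^2\geq\frac{(Kn/4)^2\,nT^2}{10^5K}=\frac{n^3KT^2}{16\cdot10^5}\geq10^{-7}\,n\,\Ent(\nu\,|\,\mu^n).\qedhere
\]
\end{proof}

\section{Remarks}

\subsection{Characterizations by other inequalities}
On $\mathbb R^d$, the inequality $\mathbf T_2$ is equivalent, up to universal constants, to a restricted logarithmic Sobolev inequality \cite{GRS}. Theorem \ref{main} shows that $\TW$ cannot be equivalent, up to universal constants, to any property that tensorizes. In particular it does not imply the modified logarithmic Sobolev inequality with a comparable constant. The latter statement is a discrete counterpart of the example of Cattiaux and Guillin \cite{CG}.

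\subsection{Where the Euclidean proof breaks down}
The classical proof of tensorization moves all coordinates at the same time, each according to a conditional law. This works because the cost of moving a particle does not depend on its surroundings. In \eqref{defW}, the mobility of an edge depends on the mass at both of its ends, with all other coordinates held fixed. Information about one coordinate that is stored in the others can therefore slow it down. Lemma \ref{lip} exploits this effect.

\subsection{Scope of the example}
Our chains have large degrees and very unequal rates. We do not know whether $\TW$ tensorizes, up to a constant, under a uniform lower bound on the transition probabilities along edges. The noncommutative framework of \cite{CM} contains finite reversible chains as its commutative case, so no general tensorization theorem holds there either. We have not examined the subclass of primitive semigroups on full matrix algebras.

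\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{cube}]
(1) Put $v=m(S)-m(D)$. Jensen's inequality on $S$, followed by $\cosh t\leq e^{t^2/2}$ on $D$, gives
\[
|v|^2\leq\log\Big(\frac1{|S|}\sum_{x\in S}e^{\langle x-m(D),v\rangle}\Big)\leq\log\frac{|D|}{|S|}+\frac{|v|^2}2 .
\]

(2) Choose a partition of $S$ that maximizes
\[
\sum_a|S_a|\Big(|m(S_a)-m(D)|^2-4\log\frac{|D|}{|S_a|}\Big).
\]
By (1), the maximum is at most $-2\sum_a|S_a|\log(|D|/|S_a|)$. By comparison with the trivial partition, it is at least $-4|S|\log(|D|/|S|)$. This gives the stated bound.

Now let $S'$ be a nonempty proper subset of a piece $S_a$, and put $t=|S'|/|S_a|$. Splitting off $S'$ increases the sum of the quadratic terms by at least $|S'|\,|m(S')-m(S_a)|^2$. It increases the sum of the logarithmic penalties by
\[
4|S_a|\Big(t\log\frac1t+(1-t)\log\frac1{1-t}\Big)\leq4|S'|\Big(1+\log\frac1t\Big).
\]
By maximality, $S_a$ is regular.

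(3) For $t>0$, apply regularity to $S'=\{x\in S:\langle x-m(S),v\rangle\geq t\}$, if this set is nonempty. We get $|S'|/|S|\leq e^{1-t^2/4}$. The same holds with $-v$ in place of $v$. Integrating these tail bounds shows that the average is at most $1+2e\int_0^\infty e^{-s}\,ds<7$.
\end{proof}

\end{document}
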